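\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{question}[subsection]{Question}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title{The Andr\'e-Oort conjecture and additive complexity.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}

This article is concerned with the following question about the
Andr\'e-Oort conjecture for $Y(1)^n=\CC^n$.

\begin{question}\label{question}
Let $V\subset\CC^n$ be defined by polynomial equations over a number
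field. Can one bound the maximal special subvarieties of $V$ in terms of
$n$, the degree of the field, and the number of additions needed to write
each equation, whatever the exponents and the coefficients may be?
\end{question}

We refer to \cite{Edi} for special subvarieties and to \cite{Cox} for
complex multiplication, and only fix our two measures of size. Let
$\Phi_N$ be the modular polynomial of level $N$. A special subvariety $Z$
of $\CC^n$ comes with a partition $I_0,\dots,I_r$ of $\{1,\dots,n\}$,
where $I_0$ may be empty. It is the product of a point of $\CC^{I_0}$
whose coordinates are singular moduli and of $r$ curves
$\{(j(g_i\tau))_{i\in I_b}\}$ with $g_i\in\GL_2^+(\QQ)$. For $i\neq l$ in
the same $I_b$, $b\geq1$, there is a unique $N$ such that
$\Phi_N(X_i,X_l)$ vanishes on $Z$. The \emph{complexity} of $Z$ is the
maximum of $1$, these integers $N$, and the absolute values of the
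discriminants of the constant coordinates.

A polynomial $f\in k[X_1,\dots,X_n]$ has \emph{additive complexity} at
most $s$ over the field $k$ if there are polynomials $y_1,\dots,y_{n+s}$
with the following properties. For $i\leq n$ we have $y_i=X_i$. For $i>n$,
$y_i$ is a $k$-linear combination of two monomials in $y_1,\dots,y_{i-1}$.
Finally, $f$ is an element of $k$ times a monomial in $y_1,\dots,y_{n+s}$.
Thus products and powers are free, and they may be nested. For instance,
the additive complexity of
$$
\sum_{q=1}^{t}\lambda_q\prod_{i<l}
\bigl(X_i^{a_{qil}}-X_l^{b_{qil}}\bigr)^{e_{qil}}
$$
is bounded in terms of $n$ and $t$ alone.

We answer Question \ref{question} using the following statement.
\begin{itemize}
\item[(Z)] There is a real $\theta<1$ such that the $L$-function of a real
Dirichlet character never has a zero of real part greater than $\theta$.
\end{itemize}

\begin{thm}\label{main}
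Assume {\rm(Z)}. Let $n$, $s$ and $d$ be positive integers. There is a
constant $c$, effectively computable from $n$, $s$, $d$ and $\theta$, with
the following property. Let $k\subset\CC$ be a number field of degree at
most $d$, and let $V\subset\CC^n$ be the set of common zeros of any family
of polynomials of additive complexity at most $s$ over $k$. Then every
maximal special subvariety of $V$ has complexity at most $c$.
\end{thm}

Statement (Z) follows from the Generalised Riemann Hypothesis (GRH). With
$\theta=7/8$ it is contained in the main theorem of the recent preprint
\cite{OAI} (see also Corollary 14.1 of \cite{Liu}), and by that result
Theorem \ref{main} holds unconditionally. Since these are preprints, we
keep (Z) in the statement. It is used only in Lemmas \ref{primes} and
\ref{heights}. The equations $X_1=\alpha$ show that $c$ must depend on $d$.

The Andr\'e-Oort conjecture for $\CC^n$ was proved by Edixhoven \cite{Edi}
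under GRH, and by Pila \cite{Pil} unconditionally. Pila's bound depends
only on $n$, $d$ and the degree of $V$, and Binyamini \cite{Bin} made it
effective outside one exceptional quadratic field. Bounds independent of
the degree have been obtained for equations of particular shapes. Pila and
Tsimerman \cite{PT} treat multiplicative relations among singular moduli,
and Aslanyan, Eterovi\'c and Fowler \cite{AEF} treat certain multiplicative
relations among their differences. Riffaut \cite{Rif} and Luca and Riffaut
\cite{LR} solve $Ax^a+By^b=C$ over $\QQ$ in distinct singular moduli.
Riffaut conjectured that a singular modulus of degree at least $3$ is never
a root of a rational trinomial, and this was proved under GRH in
\cite{BLP}. Fowler \cite{Fow1} raised the possibility of a bound for
$a_1x_1^m+\dots+a_nx_n^m=b$ that is uniform in $m$. In \cite{Fow2} he
obtains one bound independent of $m$ and another independent of the height
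of the coefficients. Question \ref{question} is our formulation of the
general problem behind these examples.

Nested powers are an obstacle to archimedean arguments. The zeros of a
polynomial in one variable with few terms lie near few circles. By
contrast, the zeros of $(1+(X/a)^a)^b-1$ with $b=2^{a^2}$ become dense in
$\CC$ as $a$ grows, although this polynomial needs only two additions.

Our strategy uses small primes of two kinds. Let $x$ be a special point of
$V$. At a prime that is inert in the CM orders of $x$, all the conjugates
of $x$ are defined over one quadratic extension of $\QQ_p$. We use such a
prime to replace the equations of $V$, whose degree is out of control, by a
relation whose degree is a power of the logarithm of the discriminant of
$x$. Small split primes and Edixhoven's characterisation of special
subvarieties then show that such a relation forces a special one.

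Most of the work lies in the first step, which is Theorem \ref{small} and
has nothing to do with complex multiplication. Its proof combines a
$p$-adic zero estimate with an auxiliary polynomial of the kind introduced
by Bombieri and Pila \cite{BP} (see \cite{CCL} for a $p$-adic version). As
in \cite{BZ}, bounded local degree makes all the conjugates contribute to
the product formula.

When the CM fields are prescribed, the primes we need lie in fixed
arithmetic progressions, and we obtain the following result without (Z).

\begin{thm}\label{main2}
Let $\cF$ be a finite set of imaginary quadratic fields, and let $V$ be as
in Theorem \ref{main}. Let $Z$ be a maximal special subvariety of $V$ whose
constant coordinates, if any, have their CM fields in $\cF$. Then the
complexity of $Z$ is effectively bounded in terms of $n$, $s$, $d$ and
$\cF$.
\end{thm}

In particular, the least additive complexity over $\QQ$ of a non-zero
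multiple of $\Phi_N$ tends to infinity with $N$.

\section{Relations of small degree.}

The aim of this section is to turn a relation of bounded additive
complexity into a relation of small degree.

We write $h$ for the absolute logarithmic height. For a prime $p$ we fix an
embedding of $\Qbar$ in $\CC_p$. We let $v$ be the valuation of $\CC_p$
with $v(p)=1$, $\cO$ its valuation ring, and $\QQ_{p^2}$ the unramified
quadratic extension of $\QQ_p$, with ring of integers $\ZZ_{p^2}$. All
constants in this article are effectively computable.

\begin{thm}\label{small}
Let $n$, $s$ and $d$ be positive integers. There are constants
$c_0,c\geq1$ with the following property. Let $R\geq2$, and let
$p>R^{c_0}$ be a prime. Let $x\in\Qbar^n$ be a point whose coordinates are
algebraic integers of height at most $R$, all of whose conjugates lie in
$\QQ_{p^2}$. Let $Z$ be an irreducible closed subvariety of affine
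$n$-space over $\Qbar$ that contains $x$, has degree at most $R$, and has
at most $R$ Galois conjugates. Put $r=\dim Z$.

Suppose that a polynomial $f$, of additive complexity at most $s$ over a
number field $k$ of degree at most $d$, vanishes at $x$ but not identically
on $Z$. Then any $r$ of the coordinates of $x$ satisfy a non-zero
polynomial relation over $\ZZ$ of degree at most $p^c$.
\end{thm}

\subsection{Analytic sets in a polydisc.}

Let $\cT_m=\CC_p\langle z_1,\dots,z_m\rangle$ be the Tate algebra. It is
factorial, and we extend $v$ to it as the Gauss valuation. For $F\neq0$ in
$\cT_m$, choose $a\in\CC_p$ with $v(a)=v(F)$, and let $\deg F$ be the total
degree of the reduction of $F/a$. We use two standard facts, for which we
refer to Sections 5.2 and 6.1 of \cite{BGR}. The changes of variables in
them can be taken linear because the residue field is infinite.

\begin{itemize}
\item[(A)] After a change of variables in $\GL_m(\cO)$, a non-zero
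$F\in\cT_m$ is the product of a unit and a monic polynomial $W$ in $z_m$ of
degree $\deg F$, with coefficients in $\cT_{m-1}$ and $v(W)=0$. All the
values of the unit on $\cO^m$ have valuation $v(F)$. Weierstrass division
by $W$ preserves integrality.
\item[(B)] Let $X\subset\CC_p^m$ be an algebraic set of pure dimension $r$
such that $\cX=X\cap\cO^m$ is not empty. Let $\cA$ be the quotient of
$\cT_m$ by the ideal of functions vanishing on $\cX$. It is reduced, of
pure dimension $r$. After a change of variables in $\GL_m(\cO)$, obtained
by applying (A) repeatedly, $\cA$ is finite and torsion free over $\cT_r$.
\end{itemize}

We begin with the zero estimate. Bounds of this type go back to Lenstra
\cite{Len} in one variable and are given by Rojas \cite{Roj} in several. We
prove the version we need directly. The induction is that of Khovanskii
\cite{Kho}, whose complex local form is due to Gabrielov \cite{Gab}.

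\begin{prop}\label{zeros}
For each $m\geq1$ there is a constant $c$ with the following property. Let
$D\geq2$ and let $p>D^c$ be a prime. Consider a system of equations in
$Y\in(\CC_p^*)^m$, each of which is either polynomial of degree at most
$D$, or of the form $Y^{\mathbf a}=b$ with $\mathbf a\in\ZZ^m$. Then the
system has at most $D^c$ isolated solutions with $v(Y_i-1)\geq1/2$ for all
$i$.
\end{prop}

\begin{proof}
Among the monomial equations, keep a maximal set whose exponent vectors
$\mathbf a_1,\dots,\mathbf a_\nu$ are linearly independent. These define a
smooth variety of dimension $m-\nu$ on which the other monomials are
locally constant. Replace the polynomial equations by $m-\nu$ general
linear combinations of them. The isolated solutions remain isolated, and we
now have a square system
\begin{equation}\label{square}
F_1=\dots=F_{m-\nu}=0,\qquad
Y^{\mathbf a_1}=b_1,\ \dots,\ Y^{\mathbf a_\nu}=b_\nu
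\end{equation}
with the $F_i$ of degree at most $D$. The map given by the left hand sides
is open at an isolated point of a fibre. Hence, after a small general
change of the constant terms, there is a non-degenerate solution (one with
non-zero Jacobian) near each isolated solution.

Put $\delta=1/(2m+2)$ and
$$
\cB_\nu=\{Y: v(Y_i-1)\geq(\nu+1)\delta\text{ for all }i\},\qquad
E_\nu(D)=\bigl((2m)^\nu D\bigr)^{2^\nu m}.
$$
It suffices to prove that if $p>33mE_\nu(D)$, then every system
\eqref{square} has at most $E_\nu(D)$ non-degenerate solutions in
$\cB_\nu$. For $\nu=0$ this is B\'ezout's theorem. Let $\nu\geq1$, assume
the claim for $\nu-1$, and put $E=E_{\nu-1}(2mD)$, so that $E^2=E_\nu(D)$.

Non-degenerate solutions persist under small changes of the constant terms.
So we may assume that the first $m-1$ equations have independent
differentials along their common zero set $\Gamma$, which is then a smooth
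curve. Write $\nabla G=(Y_i\,\partial G/\partial Y_i)_i$. The formula
$$
\xi(G)=\det(\nabla F_1,\dots,\nabla F_{m-\nu},
\mathbf a_1,\dots,\mathbf a_{\nu-1},\nabla G)
$$
defines a nowhere vanishing vector field on $\Gamma$. For
$\varphi=Y^{\mathbf a_\nu}$ we have $\xi(\varphi)=J\varphi$, where $J$ is a
polynomial of degree at most $(m-1)D$. Let $\Gamma^\circ$ be the union of
those connected components of the affinoid curve $\Gamma\cap\cB_{\nu-1}$ on
which $\varphi$ is not constant. It contains all the solutions we have to
count, so we assume it is not empty. The induction hypothesis gives:
\begin{itemize}
\item[($*$)] if $G$ is a polynomial of degree at most $2mD$, then
$\Gamma^\circ$ has at most $E$ points at which $G=0$ and $\xi(G)\neq0$.
\end{itemize}

Identify $\cB_{\nu-1}$ with $\cO^m$ by rescaling the $Y_i-1$. By (B), some
linear form $z$ in the $Y_i-1$ is a finite map from $\Gamma^\circ$ onto the
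closed unit disc, and satisfies $v(z)\geq\delta$ on $\cB_\nu$. Applying
($*$) to a general fibre, we see that the degree of this map is at most
$E$. The function $J\xi(z)$ does not vanish identically on any component of
$\Gamma^\circ$. Near each of its zeros it takes every sufficiently small
non-zero value at a non-critical point. So by ($*$) it has at most $E$
zeros on $\Gamma^\circ$. Hence there is a closed interval
$I\subset(0,\delta)$, with rational endpoints and of length at least
$\delta/(2E+2)$, such that $J\xi(z)$ has no zero above the annulus
$\{v(z)\in I\}$.

Above this annulus the map $z$ is finite \'etale of degree less than $p$.
The Galois closure of each connected component therefore has degree prime
to $p$. A connected tame finite \'etale Galois cover of an annulus is
obtained by extracting a root of the coordinate (Theorem 6.3.5 of
\cite{Ber}). So each component is an annulus with a coordinate $t$
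satisfying $t^e=z$ for some $e\leq E$. On such a component write
$\varphi-b_\nu=\sum_{i\in\ZZ}\alpha_it^i$. Then
$$
\sum_i i\alpha_it^i=t\frac{d\varphi}{dt}=e\,\varphi\,\frac{zJ}{\xi(z)}.
$$
This series has no zeros, so one of its terms, of index $i_0\neq0$,
strictly dominates the others on the whole annulus. Since $v(\varphi-1)>0$,
the dominant term of $zJ/\xi(z)$ has the same index. That function
therefore takes some value $\gamma$ at $|i_0|$ distinct non-critical
points. Applying ($*$) to $zJ-\gamma\xi(z)$ gives $|i_0|\leq E$. In
particular $v(i_0)=0$.

Let $w_0$ be the midpoint of $I$, and put $\eta=\delta/(4E(E+1))$. The
range of $v(t)$ contains $w_0/e\pm\eta$. Dominance at these two values
gives, for $i\neq0,i_0$,
$$
v(\alpha_i)+iw_0/e\;\geq\;v(\alpha_{i_0})+i_0w_0/e+\eta|i-i_0|-v(i).
$$
We have $\eta|i-i_0|>v(i)$. This is clear if $v(i)=0$. Otherwise
$|i-i_0|\geq(p-E)v(i)$, and $\eta(p-E)>1$ because $p>33mE^2$. Thus at
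$v(z)=w_0$ only the terms of index $0$ and $i_0$ can dominate in
$\varphi-b_\nu$.

Consider finally the norm of $\varphi-b_\nu$ from $\Gamma^\circ$ to the
disc, a non-zero element of $\cT_1$. For $w\in I$, its Gauss valuation on
the circle $v(z)=w$ is the sum over the components of
$\min_i(e\,v(\alpha_i)+iw)$. The number of its zeros with $v(z)>w_0$,
counted with multiplicity, is the right derivative of this sum at $w_0$.
There are at most $E$ components, and each contributes at most $E$. As
$w_0<\delta$, the function $\varphi-b_\nu$ has at most $E^2$ zeros on
$\Gamma^\circ\cap\cB_\nu$.
\end{proof}

The next proposition converts a bound on numbers of zeros into a bound on
equations.

\begin{prop}\label{minpoly}
Let $X\subset\CC_p^m$ be irreducible of dimension $r$, and let $\cX$ and
the coordinates $z_1,\dots,z_m$ be as in {\rm(B)}. Suppose that the
intersection of $\cX$ with any affine subspace has at most $E$ isolated
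points. Let $g$ be a polynomial of degree at most one. Then there is a
monic polynomial $P=\sum_{i=0}^eA_iU^i$ in $\cT_r[U]$, with $e\leq E$, such
that $P(z_1,\dots,z_r,g)=0$ on $\cX$ and:
\begin{enumerate}
\item if $g(\cX)\subset\cO$, then $v(A_i)\geq0$ for all $i$;
\item if $g$ is not identically zero on $X$, then $A_0\neq0$;
\item if $(i,v(A_i))$ is a vertex of the Newton polygon of $P$, then
$\deg A_i\leq E$.
\end{enumerate}
\end{prop}

\begin{proof}
The algebra $\cA\otimes\mathrm{Frac}(\cT_r)$ is a product of fields
containing $\cA$. Let $P$ be the minimal polynomial of $g$ in it. It is
separable, its coefficients lie in $\cT_r$, and $\cT_r[U]/(P)$ is a subring
of $\cA$ over which $\cA$ is finite. So the zeros of $P$ in
$\cO^r\times\CC_p$ are exactly the values of $(z_1,\dots,z_r,g)$ on $\cX$.
This gives (1), because the Gauss norm is the supremum norm. In the
situation of (2), $g$ does not vanish on any component of $\cX$, so it is
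not a zero divisor and $A_0\neq0$.

Let $\lambda\in\CC_p^*$, and view $F=P(z_1,\dots,z_r,\lambda U)$ as an
element of $\cT_{r+1}$. It is squarefree. Indeed, a repeated prime factor
divides the resultant of $F$ and $\partial F/\partial U$, which is a
non-zero element of $\cT_r$. Primes of $\cT_r$ remain prime in $\cT_{r+1}$,
so we may take this factor in $\cT_r$. It then divides the leading
coefficient $\lambda^e$, which is absurd.

The polynomial attached to $F$ by (A) therefore has non-zero discriminant.
Specialising at a point where the discriminant does not vanish, we find a
line on which $F$ has exactly $\deg F$ distinct zeros in $\cO^{r+1}$. The
points of $\cX$ at which $(z_1,\dots,z_r,g/\lambda)$ lies on this line form
the intersection of $\cX$ with an affine subspace. Those among them with
$g/\lambda\in\cO$ form a finite open subset, which maps onto the $\deg F$
zeros. Hence $\deg F\leq E$.

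If $(i,v(A_i))$ is a vertex, we can choose $\lambda$ so that
$A_i\lambda^iU^i$ is the only term of $F$ of least valuation. Then
$\deg A_i+i=\deg F\leq E$. This gives (3) and, for $i=e$, the bound
$e\leq E$.
\end{proof}

\subsection{An auxiliary polynomial.}

Let $x\in\Qbar^n$ have algebraic integer coordinates, and suppose that its
Galois orbit $\Omega$ is contained in $\ZZ_{p^2}^n$. Let $1\leq r\leq n$.
For an integer $M\geq2$ we put
$$
\kappa=8rM^2,\qquad L=L(M)=4M^2\kappa^{r-1},\qquad K=K(M)=\kappa L.
$$

\begin{lem}\label{aux}
Suppose that $h(x_i)\leq M$ for all $i$. Let $S\subset\Omega$ satisfy
$|S|\geq|\Omega|/M$. Suppose that there is a family of at most $MK^{r-1}$
functions $S\to\cO$ such that every monomial in $X_1,\dots,X_r$ is
congruent on $S$, modulo $p^K$, to an $\cO$-linear combination of them.
Then $Q(x_1,\dots,x_r)=0$ for some non-zero $Q\in\ZZ[X_1,\dots,X_r]$ of
degree less than $L$ in each variable.
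\end{lem}

\begin{proof}
Put $\rho=MK^{r-1}$. Consider the matrix over $\ZZ_{p^2}$ whose columns are
the values on $S$ of the $L^r$ monomials with exponents less than $L$. It
is congruent modulo $p^K$ to a matrix over $\cO$ of rank at most $\rho$. A
square diagonal matrix whose diagonal entries have valuation less than $K$
remains non-singular when it is changed modulo $p^K$. So at most $\rho$
elementary divisors of our matrix are non-zero modulo $p^K$, and its
columns generate a subgroup of $(\ZZ_{p^2}/p^K)^S$ of order at most
$p^{2K\rho}$.

Put $B=p^{K/(2M)}$, so that $B^{L^r}=p^{2K\rho}$. By the box principle
there is a non-zero integral combination $Q$ of these monomials, with
coefficients of absolute value at most $B$, that vanishes on $S$ modulo
$p^K$. The rational integer $\prod_{u\in\Omega}Q(u)$ is divisible by
$p^{K|S|}$. Suppose that $Q(x)\neq0$, so that this integer is not zero. The
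average of $\log^+|u_i|$ over $\Omega$ is $h(x_i)$, and we obtain
$$
\frac KM\log p\;\leq\;r\log L+\frac K{2M}\log p+rLM.
$$
Hence $K\log p\leq4rM^2L=K/2$, which is false.
\end{proof}

\subsection{Removing the exponents.}

We now prove Theorem \ref{small}. Its hypotheses imply that $r\geq1$, and
we may take the $r$ coordinates in question to be the first ones. Replacing
each $x_i$ by $1+px_i$, and changing $Z$ and $f$ accordingly, we arrange
that all coordinates of all conjugates of $x$ are congruent to $1$ modulo
$p$. This does not affect the conclusion. The additive complexity of $f$ is
now at most $s+n$, and the heights $h(x_i)$ are at most $p^2$.

Give each monomial in the computation of $f$ its own step. We obtain
functions $y_1,\dots,y_{m_0}$ on $Z$, with $m_0\leq n+3(s+n)+1$, given by
polynomials over $k$. The first $n$ are the coordinates and the last is
$f$. For $i>n$, the function $y_i$ is either a constant times a monomial in
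earlier ones, or the sum of two earlier ones. We delete those $y_i$ that
vanish identically on $Z$. A sum that loses one of its terms becomes a
monomial, so the remaining list has the same form. It still begins with the
coordinates and ends with $f$.

A variety of degree at most $R$ is the zero set of polynomials of degree at
most $R$ (\cite{Hei}, Proposition 3). We choose $c_0$ so that Proposition
\ref{zeros} applies with $D=R$ for all $m\leq m_0$. It then bounds the
number of isolated solutions by a positive integer $E\leq p$.

Let $\Omega$ be the Galois orbit of $x$. Let $S_n$ be the orbit of $x$
under the group of automorphisms that fix $k$ and stabilise $Z$. Then
$S_n\subset Z$, the function $f$ vanishes on $S_n$, and
$|S_n|\geq|\Omega|/M_n$ with $M_n=dp^2$. Call a subset $S$ of $S_n$
\emph{$m$-good} if, for all $i\leq m$ and all $u,u'\in S$, we have
$$
y_i(u)\neq0\qquad\text{and}\qquad y_i(u')/y_i(u)\equiv1\pmod p.
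$$
The set $S_n$ is $n$-good.

\begin{prop}\label{step}
There is a constant $c'$, depending only on $n$, $s$ and $d$, with the
following property. Let $n\leq m<m_0$, let $M_m\geq M_n$ be an integer, and
let $S$ be an $m$-good set with $|S|\geq|\Omega|/M_m$. Then either
$x_1,\dots,x_r$ satisfy a non-zero relation over $\ZZ$ of degree at most
$M_m^{c'}$, or $S$ has an $(m+1)$-good subset with at least
$|\Omega|/M_m^{c'}$ elements.
\end{prop}

\begin{proof}
If $y_{m+1}$ is a constant times a monomial, then $S$ itself is
$(m+1)$-good. So suppose that $g=y_{m+1}$ is a sum.

Fix $u_0\in S$ and define functions $z_i$ on $Z$ by
$y_i=y_i(u_0)(1+\sqrt p\,z_i)$ for $i\leq m$. They identify $Z$ with an
irreducible closed subvariety $X$ of $\CC_p^m$. In the variables
$Y_i=y_i/y_i(u_0)$, and where these are non-zero, $X$ is defined by
monomial equations and by equations of degree at most $R$. By Proposition
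\ref{zeros}, the hypothesis of Proposition \ref{minpoly} holds. We make the
change of variables (B). Then:
\begin{itemize}
\item $g$ is a polynomial of degree at most one in the $z_i$;
\item $X_1,\dots,X_n$ are polynomials in the $z_i$ with coefficients in
$\cO$;
\item $v(z_i(u))\geq1/2$ for all $u\in S$ and all $i$.
\end{itemize}
Let $\sum_iA_iU^i$ be the polynomial attached to $g$ by Proposition
\ref{minpoly}, and write $a_i=v(A_i)$. Put $M=2^{m+2}E^mM_m$ and $K=K(M)$.
For each vertex $(i,a_i)$ of the Newton polygon, let
$$
S^{(i)}=\{u\in S:\ v(A_i(z_1(u),\dots,z_r(u)))\geq a_i+K\}.
$$

Suppose first that $|S^{(i)}|\geq|\Omega|/M$ for some vertex. Apply (A) to
$A_i$, changing only $z_1,\dots,z_r$. We get a monic polynomial $W$ in
$z_r$, of degree at most $E$, that vanishes on $S^{(i)}$ modulo $p^K$. Take
a monomial in $X_1,\dots,X_r$ and write it in terms of the $z_l$. Reduce it
using the monic integral polynomials that Proposition \ref{minpoly}
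attaches to $z_{r+1},\dots,z_m$, and then divide by $W$. Finally, discard
the terms in which one of $z_1,\dots,z_{r-1}$ has exponent at least $2K$.
None of this changes its values on $S^{(i)}$ modulo $p^K$. What remains is
an $\cO$-linear combination of monomials in which $z_1,\dots,z_{r-1}$ have
exponents less than $2K$ and $z_r,\dots,z_m$ have exponents less than $E$.
There are at most $E^m(2K)^{r-1}\leq MK^{r-1}$ of these. By Lemma
\ref{aux}, there is a relation of degree at most $rL(M)$.

Suppose now that $|S^{(i)}|<|\Omega|/M$ for every vertex. There are at most
$E+1$ vertices, so the complement $S'$ in $S$ of the union of the $S^{(i)}$
has at least $|\Omega|/(2M_m)$ elements. Let $u\in S'$. Since $(0,a_0)$ is
a vertex, $A_0$ does not vanish at $u$, and hence $g(u)\neq0$. Put
$w=v(g(u))$ and $\mu=\min_i(a_i+iw)$. This minimum is attained at a vertex.
So one term of the sum $\sum_iA_ig^i$, evaluated at $u$, has valuation less
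than $\mu+K$. The sum is zero, so two of its terms, of indices $i<l$, have
this property. Then both $a_i+iw$ and $a_l+lw$ lie in $[\mu,\mu+K)$, whence
$$
\Bigl|w-\frac{a_i-a_l}{l-i}\Bigr|<K.
$$
The values of $g$ on $S'$ lie in the field $k\QQ_{p^2}$, which has degree
at most $d$ over $\QQ_{p^2}$. Thus $v(g)$ takes at most $2KdE^2$ values on
$S'$. This field has at most $p^{2d}$ classes of units modulo $p$. So $S'$
has an $(m+1)$-good subset with at least $|\Omega|/(4KdE^2p^{2d}M_m)$
elements.

As $E\leq p\leq M_m$, both $rL(M)$ and $4KdE^2p^{2d}M_m$ are at most a
fixed power of $M_m$.
\end{proof}

We may take $c'$ to be a positive integer. Apply the proposition for
$m=n,n+1,\dots$ in turn, with $M_{m+1}=M_m^{c'}$. There is no non-empty
$m_0$-good set, because $y_{m_0}=f$ vanishes on $S_n$. So the first
alternative occurs at some stage, and gives a relation of degree at most a
fixed power of $p$. This proves Theorem \ref{small}.

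\section{Proof of the main theorems.}

We first assume (Z) and prove Theorem \ref{main}. The constants
$c_1,c_2,\dots$ are at least $1$ and depend only on $n$, $s$, $d$ and
$\theta$, and we may suppose that $\theta\geq1/2$. For a special point $x$
of $\CC^n$, let $\Delta_i$ be the discriminant of $x_i$, and put
$$
\Lambda(x)=10\log\max_i|\Delta_i|.
$$
A \emph{special equation of level at most $R$} is an equation $X_i=\alpha$,
where $\alpha$ is a singular modulus whose discriminant has absolute value
at most $R$, or an equation $\Phi_N(X_i,X_l)=0$ with $i\neq l$ and
$N\leq R$.

\begin{lem}\label{primes}
There is a constant $c_1$ with the following property. Let $x$ be a special
point, let $Y\geq\Lambda(x)$ and let $\varepsilon=\pm1$. Then there are
more than $Y$ primes $\ell$ with $Y<\ell\leq Y^{c_1}$ and
$(\Delta_i/\ell)=\varepsilon$ for all $i$.
\end{lem}

\begin{proof}
Put $\chi_i=(\Delta_i/\cdot)$ and $q=\prod_i|\Delta_i|$, so that
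$\log q\leq nY$. Expand the sum
$$
\sum_{\ell\leq T}\log\ell\,\prod_i(1+\varepsilon\chi_i(\ell)).
$$
By (Z) and the explicit formula (\cite{Dav}, Chapters 19 and 20), each
non-principal product of the $\chi_i$ contributes $O(T^\theta\log^2qT)$.
The $\chi_i$ are odd, so a principal product has an even number of factors
and contributes a non-negative amount. The empty product contributes
$\gg T$. The sum is therefore $\gg T$ for $T=Y^{c_1}$ with $c_1$ large.

Each term is at most $2^n\log T$. A term vanishes unless $\ell$ divides $q$
or has the required symbols. Only $O(Y)$ primes divide $q$ or are at most
$Y$, and the lemma follows.
\end{proof}

\begin{lem}\label{heights}
There is a constant $c_2$ such that, for every special point $x$ and every
$i$:
\begin{enumerate}
\item $h(x_i)\leq\Lambda(x)^{c_2}$;
\item if $Y\geq\Lambda(x)$ and $[\QQ(x_i):\QQ]\leq Y$, then
$|\Delta_i|\leq Y^{c_2}$.
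\end{enumerate}
\end{lem}

\begin{proof}
Let $\alpha$ be a singular modulus of fundamental discriminant $\Delta$.
The conjugate $\alpha'$ attached to a reduced form with first coefficient
$a\leq|\Delta|^{1/2}$ satisfies
$\log^+|\alpha'|\leq\pi|\Delta|^{1/2}/a+O(1)$. The number of such forms is
at most the number of divisors of $a$. By (Z), the class number is
$\gg|\Delta|^{1/2}/\log|\Delta|$ (\cite{MV}, Theorem 11.4). Hence
$h(\alpha)\ll\log^3|\Delta|$. In general, $x_i$ is related to such an
$\alpha$ by an isogeny whose degree is the conductor of $x_i$. An isogeny
of degree $N$ changes the height of the $j$-invariant by at most
$10+12\log N$ (\cite{Paz}, Theorem 1.1). This proves (1).

For (2) we bound the Galois orbit from below using small split primes, a
classical argument that is carried out for general Mumford-Tate tori in
\cite{Yaf}. By Lemma \ref{primes}, there are two distinct split primes
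$\ell,\ell'\leq Y^{c_1}$ lying below equivalent ideals
$\mathfrak l,\mathfrak l'$ of the order of discriminant $\Delta_i$. A
generator of $\mathfrak l\,\overline{\mathfrak l'}$ has norm $\ell\ell'$
and is not in $\ZZ$. So $|\Delta_i|\leq4\ell\ell'$.
\end{proof}

For $m\geq1$, let $T_m$ be the correspondence on $\CC^n$ given by
$\Phi_m=0$ in each coordinate. We use the following case of Theorem 4.1 of
\cite{Edi}. Let $W\subset\CC^n$ be an irreducible closed subvariety that
contains a special point. Suppose that $W\subset T_mW$ for some $m>1$ all
of whose prime factors exceed $3$ and the degrees of the coordinate
projections $W\to\CC^{\dim W}$. Then $W$ is special. The next proposition
follows Edixhoven's method, keeping track of degrees.

\begin{prop}\label{lowdeg}
There is a constant $c_3$ with the following property. Let $x$ be a special
point of $\CC^r$, with $1\leq r\leq n$, and let $L\geq\Lambda(x)$. Suppose
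that $Q(x)=0$ for a non-zero polynomial $Q$ over $\QQ$ of degree at most
$L$. Then $x$ satisfies a special equation of level at most $L^{c_3}$.
\end{prop}

\begin{proof}
Define the \emph{weight} of an irreducible variety over $\Qbar$ as the
product of its degree and the number of its conjugates. A component of
$\{Q=0\}$ through $x$ has weight at most $L$. Let $W\neq\CC^r$ be any
irreducible closed subvariety through $x$ of weight at most $Y$, where
$Y\geq L$. We show that either $x$ satisfies a special equation of level
$Y^{O(1)}$, or $x$ lies on an irreducible variety of smaller dimension and
of weight $Y^{O(1)}$. The proposition follows after at most $r$ such steps.

If a coordinate is constant on $W$, then its value has degree at most $Y$,
and Lemma \ref{heights} applies. This includes the case $\dim W=0$. Assume
from now on that no coordinate is constant.

If a conjugate $W'\neq W$ of $W$ contains $x$, take a component of
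$W\cap W'$ through $x$. By B\'ezout's inequality, applied to all pairs of
conjugates, its weight is at most $Y^2$.

Otherwise $W$ is defined over $\QQ(x)$. Let $F$ be the compositum of the
fields $\QQ(\sqrt{\Delta_i})$. For each prime $\ell$ given by Lemma
\ref{primes} with $\varepsilon=1$, let $\sigma_\ell$ be the Frobenius
element in $\mathrm{Gal}(F(x)/F)$ of a prime of $F$ above $\ell$. Then
$\Phi_\ell(x_i,\sigma_\ell x_i)=0$ for all $i$. There are more than $Y$
such primes, so $\sigma_\ell W=\sigma_{\ell'}W$ for two of them. Put
$m=\ell\ell'$ and $\sigma=\sigma_{\ell'}^{-1}\sigma_\ell$. Then
$\sigma x\in W$ and $\Phi_m(x_i,\sigma x_i)=0$ for all $i$. Thus
$x\in W\cap T_mW$.

The polynomial $\Phi_m$ has degree at most $4m$, so
$\deg T_mW\leq(4m)^r\deg W$. If $W\not\subset T_mW$, then a component of
$W\cap T_mW$ through $x$ has smaller dimension than $W$ and weight at most
$(4m)^rY^2$. If $W\subset T_mW$, then $W$ is special by Edixhoven's
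theorem, since $\ell,\ell'>Y\geq\deg W$. As $W$ is proper and has no
constant coordinate, it projects onto some curve $\Phi_N(X_i,X_l)=0$, and
$N\leq\deg W\leq Y$.
\end{proof}

We now combine this with Theorem \ref{small}. Let $V$ be as in Theorem
\ref{main}.

\begin{prop}\label{key}
There is a constant $c_4$ with the following property. For every special
point $x$ of $V$, there are a real $R\leq\Lambda(x)^{c_4}$ and a closed set
$Z_x\ni x$, defined by special equations of level at most $R$, such that
every irreducible component of $Z_x$ through $x$ is a special subvariety of
$V$ of complexity at most $R^2$.
\end{prop}

\begin{proof}
Say that an index $i$ is \emph{$R$-small} if $|\Delta_i|\leq R$. Say that
$i$ and $l$ are \emph{$R$-linked} if $\Phi_N(x_i,x_l)=0$ for some
$N\leq R$. Let $C\geq2$ be a constant, to be fixed below. There are at most
$n^2$ indices and pairs of distinct indices. So for some
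$R=\Lambda(x)^{C^a}$ with $0\leq a\leq n^2$, both notions are the same for
$R$ as for $R^C$. In particular, being $R$-linked is an equivalence
relation.

Divide the indices that are not $R$-small into classes for this relation,
and choose representatives $i_1,\dots,i_r$. Define $Z_x$ by the equations
$X_i=x_i$ for the $R$-small $i$, together with one equation
$\Phi_{N_i}(X_{i_b},X_i)=0$, satisfied by $x$ and with $N_i\leq R$, for
each $i\neq i_b$ in the class of $i_b$. Every component of $Z_x$ is
special, of dimension $r$ and of complexity at most $R^2$. The degree of
$\Phi_{N_i}$ in each variable is at most $R^2$, and an $R$-small coordinate
has at most $R$ conjugates. So each component has degree at most $R^{3n}$
and at most $R^{3n}$ conjugates.

Suppose that a component $Z$ through $x$ is not contained in $V$. Then one
of the polynomials defining $V$ vanishes at $x$ but not on $Z$. Put
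$R'=R^{3n+c_2}$, which bounds the heights of the $x_i$ as well. By Lemma
\ref{primes} there is a prime $p$ with $(R')^{c_0}<p\leq(R')^{c_0c_1}$ and
$(\Delta_i/p)=-1$ for all $i$. The prime ideal $(p)$ of
$\QQ(\sqrt{\Delta_i})$ splits completely in the ring class field of
discriminant $\Delta_i$. So all conjugates of all the $x_i$ lie in
$\QQ_{p^2}$.

By Theorem \ref{small}, the point $(x_{i_1},\dots,x_{i_r})$ satisfies a
non-zero relation over $\ZZ$ of degree at most $R^{c_5}$, where $c_5$ does
not depend on $C$. By Proposition \ref{lowdeg}, either one of the
representatives is $R^{c_3c_5}$-small, or two of them are
$R^{c_3c_5}$-linked. If we take $C=2c_3c_5$, this contradicts the choice of
$R$.
\end{proof}

We can now prove Theorem \ref{main}. Let $Z$ be a maximal special
subvariety of $V$, of complexity $N$, with partition $I_0,\dots,I_r$.
Choose distinct primes $q_1,\dots,q_r$ with $N<q_b\leq2^nN$. Choose a point
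$x$ of $Z$ such that, for each $b\geq1$, one of the coordinates indexed by
$I_b$ is $j(q_b\sqrt{-1})$. This point is special.

If two CM elliptic curves are related by an isogeny of degree $N'$, then
the conductor of each divides $N'$ times that of the other. Hence $q_b$
divides the conductor of $x_i$ if and only if $i\in I_b$, and in that case
$4q_b^2\leq|\Delta_i|\leq4q_b^2N^2$. In particular
$$
\Lambda(x)\leq10\log(4^{n+1}N^4).
$$

We claim that every special equation of level at most $N$ satisfied by $x$
holds on all of $Z$. For an equation $X_i=\alpha$, the lower bound on
$|\Delta_i|$ forces $i\in I_0$. For an equation $\Phi_{N'}(X_i,X_l)=0$,
comparing conductors shows that $i$ and $l$ lie in the same $I_b$. The case
$b=0$ is clear. If $b\geq1$, let $N''\leq N$ be such that
$\Phi_{N''}(X_i,X_l)$ vanishes on $Z$. Between the curves with invariants
$x_i$ and $x_l$ we then have cyclic isogenies of degrees $N'$ and $N''$.
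Composing one with the dual of the other gives an endomorphism of degree at
most $N^2<|\Delta_i|/4$, which must be an integer. The two isogenies are
thus proportional and, being cyclic, have the same degree. This proves the
claim.

Let $R$ and $Z_x$ be given by Proposition \ref{key}. If $R\leq N$, the
claim shows that $Z$ lies in a component of $Z_x$ through $x$. By
maximality $Z$ is that component, so $N\leq R^2$. The same inequality is
trivial if $R>N$. In both cases
$$
N\leq\bigl(10\log(4^{n+1}N^4)\bigr)^{2c_4},
$$
which bounds $N$ effectively. This proves Theorem \ref{main}.

For Theorem \ref{main2}, observe that the CM fields of the point $x$ just
constructed all lie in $\cF\cup\{\QQ(\sqrt{-1})\}$. It is enough to prove
Lemmas \ref{primes} and \ref{heights} for such points without (Z), with
constants depending on $\cF$. Let $q_0$ be the absolute value of the
product of the discriminants of these fields. A prime
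$\ell\equiv\varepsilon\pmod{q_0}$ that does not divide $\prod_i\Delta_i$
satisfies $(\Delta_i/\ell)=\varepsilon$ for all $i$. So Lemma \ref{primes}
follows from the prime number theorem for the fixed modulus $q_0$. In Lemma
\ref{heights}, the only other use of (Z) was to bound the heights of
singular moduli of fundamental discriminant, and now only finitely many of
these occur. The rest of the proof is unchanged.

\begin{thebibliography}{99}

\bibitem{AEF} V. Aslanyan, S. Eterovi\'c, G. Fowler, \emph{Multiplicative
relations among differences of singular moduli}, arXiv:2308.12244.

\bibitem{Ber} V. Berkovich, \emph{\'Etale cohomology for non-Archimedean
analytic spaces}, Publ. Math. IH\'ES 78 (1993), 5--161.

\bibitem{BLP} Yu. Bilu, F. Luca, A. Pizarro-Madariaga, \emph{Trinomials,
singular moduli and Riffaut's conjecture}, arXiv:2003.06547.

\bibitem{Bin} G. Binyamini, \emph{Some effective estimates for Andr\'e-Oort
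in $Y(1)^n$}, J. reine angew. Math. 767 (2020), 17--35.

\bibitem{BP} E. Bombieri, J. Pila, \emph{The number of integral points on
arcs and ovals}, Duke Math. J. 59 (1989), 337--357.

\bibitem{BZ} E. Bombieri, U. Zannier, \emph{A note on heights in certain
infinite extensions of $\QQ$}, Rend. Lincei Mat. Appl. 12 (2001), 5--14.

\bibitem{BGR} S. Bosch, U. G\"untzer, R. Remmert, \emph{Non-Archimedean
analysis}, Springer, 1984.

\bibitem{CCL} R. Cluckers, G. Comte, F. Loeser, \emph{Non-Archimedean
Yomdin-Gromov parametrizations and points of bounded height}, Forum Math.
Pi 3 (2015), e5.

\bibitem{Cox} D. Cox, \emph{Primes of the form $x^2+ny^2$}, Wiley, 1989.

\bibitem{Dav} H. Davenport, \emph{Multiplicative number theory}, third
edition, Springer, 2000.

\bibitem{Edi} B. Edixhoven, \emph{Special points on products of modular
curves}, Duke Math. J. 126 (2005), 325--348.

\bibitem{Fow1} G. Fowler, \emph{Some uniform effective results on
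Andr\'e-Oort for sums of powers in $\CC^n$}, arXiv:2405.06456.

\bibitem{Fow2} G. Fowler, \emph{A uniform effective Andr\'e-Oort result},
arXiv:2609.18934.

\bibitem{Gab} A. Gabrielov, \emph{Multiplicities of Pfaffian intersections,
and the {\L}ojasiewicz inequality}, Selecta Math. 1 (1995), 113--127.

\bibitem{Hei} J. Heintz, \emph{Definability and fast quantifier elimination
in algebraically closed fields}, Theoret. Comput. Sci. 24 (1983), 239--277.

\bibitem{Kho} A. Khovanskii, \emph{Fewnomials}, American Mathematical
Society, 1991.

\bibitem{Len} H. W. Lenstra, \emph{On the factorization of lacunary
polynomials}, in Number theory in progress, Vol. 1, de Gruyter, 1999,
277--291.

\bibitem{Liu} B. Liu, \emph{Improved zero-free half-planes for the
quasi-Riemann hypothesis}, arXiv:2610.12234.

\bibitem{LR} F. Luca, A. Riffaut, \emph{Linear independence of powers of
singular moduli of degree 3}, arXiv:1712.06929.

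\bibitem{MV} H. Montgomery, R. Vaughan, \emph{Multiplicative number theory
I}, Cambridge University Press, 2007.

\bibitem{OAI} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free
half-plane $\Re s>7/8$}, preprint, 30 September 2026,
github.com/openai/math.

\bibitem{Paz} F. Pazuki, \emph{Modular invariants and isogenies}, Int. J.
Number Theory 15 (2019), 569--584.

\bibitem{Pil} J. Pila, \emph{O-minimality and the Andr\'e-Oort conjecture
for $\CC^n$}, Ann. of Math. 173 (2011), 1779--1840.

\bibitem{PT} J. Pila, J. Tsimerman, \emph{Multiplicative relations among
singular moduli}, arXiv:1412.8260.

\bibitem{Rif} A. Riffaut, \emph{Equations with powers of singular moduli},
arXiv:1710.03547.

\bibitem{Roj} J. M. Rojas, \emph{Arithmetic multivariate Descartes' rule},
Amer. J. Math. 126 (2004), 1--30.

\bibitem{Yaf} A. Yafaev, \emph{A conjecture of Yves Andr\'e's}, Duke Math.
J. 132 (2006), 393--407.

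\end{thebibliography}

\end{document}
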